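# On the Satisfiability Problem for DL-Lite with Number Restrictions on Transitive Roles

Claude

*Autonomous unpublished manuscript*

**Abstract.** *DL-Lite* is a family of description logics in which one can say how many neighbours an element has along a relation, but not what those neighbours are like. If the relations may be declared transitive, and inclusions between relations are allowed, satisfiability is known to be undecidable. We settle the case without such inclusions. Satisfiability and finite satisfiability are undecidable already in the core dialect, with one transitive relation and no concept names. There is also a fixed terminology for which consistency of the data is undecidable. If the transitive relations are required to be irreflexive, satisfiability becomes NP-complete under unary coding, even with all Boolean connectives. Finite satisfiability for that Boolean language remains undecidable.

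## I. Introduction

*DL-Lite* is a family of description logics designed for reasoning about databases [5], [1]. In the members of the family considered here, the only way to speak of a binary relation, or *role*, $r$ is to count. The concept ${\geq}q\,r$ holds of the elements with at least $q$ successors, and ${\geq}q\,r^-$ of those with at least $q$ predecessors. An axiom of the *core* dialect states that one such concept, or a concept name, is included in or disjoint from another. The *Boolean* dialect allows arbitrary Boolean combinations. We write $\textit{DL-Lite}^{\mathcal N}_{core}$ and $\textit{DL-Lite}^{\mathcal N}_{bool}$ for these logics, and add the letter $\mathcal S$ when roles may be declared transitive, as one would wish for the part-of relation. This paper determines the effect of that addition.

Without transitivity, reasoning is easy.

**Theorem 1** ([1]). *Satisfiability is NLogSpace-complete for $\textit{DL-Lite}^{\mathcal N}_{core}$ and NP-complete for $\textit{DL-Lite}^{\mathcal N}_{bool}$.*

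The reason is that a missing neighbour can always be supplied by a fresh element. For a transitive role this fails. Suppose $a$ has at most three successors, among them distinct elements $b$ and $c$. Suppose also that each of $b$, $c$ has a successor, and has only one predecessor. A successor of $b$ or $c$ cannot be any of $a$, $b$, $c$, yet it is a successor of $a$. So $b$ and $c$ must share it. Gutiérrez-Basulto, Ibáñez-García and Jung showed that undecidability results if we may also state that one role is included in another.

**Theorem 2** ([8]). *Satisfiability is undecidable for $\textit{DL-Lite}^{\mathcal{SN}}_{core}$ extended with role inclusions.*

Role inclusions allow an element to constrain its neighbours, since it can reach different kinds of neighbour by different subroles. Without them, a transitive role is constrained only through the in-degrees and out-degrees of its points. To the best of our knowledge, decidability in this case has remained open, in both dialects. We prove:

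**Theorem 3.** *Concept satisfiability and finite concept satisfiability are undecidable for $\textit{DL-Lite}^{\mathcal{SN}}_{core}$. This holds for TBoxes with a single role name and no concept names. It also holds if that role is required to be reflexive.*

**Theorem 4.** *There is a fixed $\textit{DL-Lite}^{\mathcal{SN}}_{core}$ TBox $\mathcal T$, with a single role name, such that it is undecidable whether $(\mathcal T,\mathcal A)$ is satisfiable for a given ABox $\mathcal A$.*

The proof of Theorem 3 also yields a statement that mentions no logic.

**Corollary 1.** *No algorithm decides, given a finite set of pairs of positive integers, whether some non-empty transitive digraph has all its (in-degree, out-degree) pairs in that set. The same is true with "finite" added to "non-empty".*

Our models contain large cycles, whereas proper parthood has none. It is therefore natural to ask what happens when transitive roles must be strict orders. Here the finite and unrestricted problems behave differently.

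**Theorem 5.** *Suppose that every transitive role is required to be irreflexive. Then, for $\textit{DL-Lite}^{\mathcal{SN}}_{bool}$:*

*(i) satisfiability is NP-complete if numbers are coded in unary;*

*(ii) finite concept satisfiability is undecidable, even if only one role is transitive.*

Part (i) is proved in Section III, and the undecidability results in Section IV.

Counting over transitive roles has been studied mainly in much richer languages. It is undecidable in extensions of $\mathcal{ALC}$ with role hierarchies [9], and in extensions with inverse roles, where one role suffices [11]. Zolin [13] proved graded modal logic with converse undecidable over transitive frames. Corollary 1 sharpens his result on global satisfiability to variable-free formulas of modal depth one. Decidability is regained if only successors may be counted [6], [2], or if counting is limited to functionality [8]. Without converse, graded modal logic over transitive frames is NExpTime-complete, as shown by Kazakov and Pratt-Hartmann [10].

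The lower bounds of [9], [11] and [10] all close the cells of a grid by using an upper bound on a transitive relation to make different paths meet. We use that device in Lemma 6. Those proofs, however, can speak directly about the properties of neighbours. Most of our work goes into recovering such information from degrees alone.

## II. Preliminaries

A *role* is a role name $r$ or its inverse $r^-$. A *basic concept* is a concept name or an expression ${\geq}q\,R$, with $R$ a role and $q\geq1$. We abbreviate ${\geq}1\,R$ to $\exists R$. A core *TBox* is a finite set of inclusions $B\sqsubseteq B'$ and $B\sqsubseteq\neg B'$, with $B,B'$ basic. A Boolean TBox is a finite set of inclusions between Boolean combinations of basic concepts. In either case, some role names may be declared transitive. An *ABox* is a finite set of assertions $B(a)$ and $r(a,b)$, where $B$ is a concept name and $a,b$ are individual names.

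Interpretations are first-order structures in which distinct individual names denote distinct elements. The concept ${\geq}q\,R$ holds of the elements having at least $q$ $R$-successors. *Satisfiability* asks whether a TBox and an ABox have a common model. *Concept satisfiability* asks whether a TBox has a model in which a given basic concept is non-empty. The *finite* versions ask for finite models.

A *frame* is a non-empty digraph $(W,R)$, possibly with loops. If $(x,y)\in R$, we say that $x$ is *below* $y$ and $y$ is *above* $x$. Thus a reflexive point is above itself. We write $\mathrm{in}(x)$ and $\mathrm{out}(x)$ for the numbers of predecessors and successors of $x$.

Let $R$ be transitive. A *final cluster* is a non-empty set $F$ such that every point of $F$ has exactly $F$ as its set of successors. *Initial clusters* are defined dually. All points of such a cluster have the same neighbours, so we may speak of points and clusters lying above or below it. Distinct final clusters are disjoint, and so are distinct initial clusters.

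If all out-degrees are finite and positive, every point $x$ is below a final cluster. Indeed, if $y$ is a successor of $x$ of least out-degree, the successors of $y$ form one. The dual statement holds for in-degrees.

A *tiling system* consists of a finite non-empty set $C$ of *colours* and relations $H,V\subseteq C\times C$. A *tiling* is a map $f:\mathbb Z^2\to C$ such that $(f(i,j),f(i+1,j))\in H$ and $(f(i,j),f(i,j+1))\in V$ for all $i,j$. It is *periodic* if it factors through $\mathbb Z_m^2$ for some $m\geq1$. We use two classical results.

**Theorem 6.** *(i) The tiling systems having no tiling and those having a periodic tiling are recursively inseparable* ([3], [7]; see also [4]).

*(ii) There is a tiling system for which it is undecidable whether a given colouring of a finite square extends to a tiling* [12].

## III. Strict orders

This section proves Theorem 5(i). The idea is that, in a strict order, we can add a predecessor to a maximal point without disturbing any other point. So only a small neighbourhood of the ABox needs to be guessed.

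Fix $N\geq1$. The *profile* of a point $x$ is the pair $(\min(\mathrm{in}(x),N),\min(\mathrm{out}(x),N))$. Let $\Pi\subseteq\{0,\dots,N\}^2$, let $X$ be a finite strict order, and let $\pi:X\to\Pi$. Call $(X,\pi)$ *extendable* if $X$ is an induced suborder of a strict order in which all profiles lie in $\Pi$ and each $x\in X$ has profile $\pi(x)$.

A *certificate* for $(X,\pi)$ consists of a strict order $U$ and an extension of $\pi$ to a map $U\to\Pi$. We require $U$ to be a disjoint union $X\cup U^-\cup U^+$, with $X$ an induced suborder and $|U^-|,|U^+|\leq N|X|$, and we impose three conditions.

- **(C1)** Each $x\in X$ has profile $\pi(x)$ in $U$.
- **(C2)** Each $y\in U^+$ is maximal in $U$ and satisfies one of the following.
  - (a) $\pi(y)=(N,N)$, and $\pi(z)$ has second component $N$ for all $z<y$.
  - (b) $\pi(y)=(d,0)$ with $d\geq\min(\mathrm{in}(y),N)$. Moreover, either $\Pi$ contains a pair $(0,e)$ with $e\geq1$, or $d=N$ and $(N,N)\in\Pi$.
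- **(C3)** The mirror image of (C2) holds for $U^-$.

**Lemma 1.** *$(X,\pi)$ is extendable if and only if it has a certificate.*

*Proof.* Let $W$ be an extension. For each $x\in X$, select $\min(\mathrm{out}(x),N)$ successors and $\min(\mathrm{in}(x),N)$ predecessors. Let $U^+$ contain a copy $y^+$ of each selected successor $y\notin X$. Let $U^-$ contain a copy $z^-$ of each selected predecessor $z\notin X$. Extend the order on $X$ by putting

- $x<y^+$ if $x<y$;
- $z^-<x$ if $z<x$;
- $z^-<y^+$ if $z<x<y$ for some $x\in X$.

This is a strict order. The map sending each point to its original preserves the order, and is injective on the successors and on the predecessors of any point. Hence degrees in $U$ are at most the corresponding degrees in $W$, and (C1) follows.

Consider $y^+\in U^+$. Suppose first that $y\leq w$ for some maximal point $w$ of $W$. Let $\pi(y^+)$ be the profile $(d,0)$ of $w$, so that $d\geq\min(\mathrm{in}(y^+),N)$. Note that $w$ has a predecessor. If some minimal point lies below $w$, its profile is $(0,e)$ with $e\geq1$. Otherwise there is an infinite descending chain below $w$, whence $d=N$ and $(N,N)\in\Pi$. Thus (b) holds.

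If there is no such $w$, an infinite ascending chain starts at $y$. Then $(N,N)\in\Pi$, and we put $\pi(y^+)=(N,N)$. Define $\pi$ on $U^-$ symmetrically. To verify (a), observe that every point of $W$ below $y$ has infinite out-degree, and that the label of any point below $y^+$ is either $(N,N)$ or the profile of such a point. This proves (C2), and (C3) is symmetric.

Conversely, suppose a certificate is given. Make each point of $U^-\cup U^+$ labelled $(N,N)$ the zero of a fresh copy of $(\mathbb Z,<)$, and close transitively. All points of these copies have profile $(N,N)$, and no new relations arise between old points. By (a) and its mirror image, any other degree that increases belongs to a point whose label has $N$ in the relevant component. So the points of $X$ keep their profiles, and (b) and its mirror image remain true.

Now let $y\in U^+$ have label $(d,0)$ and fewer than $d$ predecessors. Suppose $(0,e)\in\Pi$ with $e\geq1$. Give $y$ the missing number of fresh minimal predecessors. Give each of these $e-1$ fresh maximal successors, give each of those $d-1$ fresh minimal predecessors, and so on. If $\Pi$ has no such pair, then $d=N$ and $(N,N)\in\Pi$, and we put a fresh copy of $\mathbb Z$ below $y$. In either case $y$ acquires the profile $(d,0)$, the new points have profiles in $\Pi$, and no other point is affected. Treat $U^-$ symmetrically. ∎

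*Proof of Theorem 5(i).* The lower bound comes from propositional logic. For the upper bound, let $N\geq1$ bound the numbers in the input, and assume that there is at least one individual name. A *1-type* assigns a truth value to each concept name and a profile to each role name. It determines the truth value of every concept in the input. We consider only 1-types satisfying the TBox.

Guess a polynomial-size set $\Theta$ of 1-types, a member of $\Theta$ for each individual, and a relation $X_r$ on the individuals for each role name $r$, all in agreement with the ABox. Let $\Pi_r$ be the set of $r$-profiles occurring in $\Theta$, and let $\pi_r$ give the $r$-profiles assigned to the individuals. Then perform the following checks.

- If $r$ is transitive, check that $X_r$ is a strict order. Guess and verify certificates, relative to $\Pi_r$, for $(X_r,\pi_r)$ and for each one-point order labelled by a member of $\Pi_r$.
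- If $r$ is not transitive, check that the profiles in $X_r$ are componentwise at most those given by $\pi_r$. Check also that $\Pi_r$ has a pair with positive first component just in case it has one with positive second component.

In the second case too, $(X_r,\pi_r)$ and each labelled single point extend to frames with all profiles in $\Pi_r$. We simply keep supplying missing neighbours as fresh points.

If a model exists, the checks succeed when $\Theta$ consists of the 1-types of the individuals and one realized 1-type for each role name and realized profile. Conversely, suppose the checks succeed. For each $r$, attach an extension of $(X_r,\pi_r)$ to the individuals. Give each new point a 1-type from $\Theta$ having its $r$-profile. At that point, for every other role name $s$, attach a fresh extension of the appropriately labelled one-point frame for $s$. Continue in this way indefinitely. Each role is then a disjoint union of the attached frames, so the transitive roles are strict orders. Every point realizes its assigned 1-type, and we have a model. ∎

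## IV. Transitive roles

This section proves Theorems 3, 4 and 5(ii). We encode a triangulation of the plane, representing vertices by initial clusters, and edges and triangles by final clusters. The sizes of the final clusters are chosen so that the out-degree of a vertex reveals exactly which kinds of cluster lie above it.

One obstacle should be kept in mind. Between an initial cluster and a final cluster above it, we can always insert an irreflexive point having the in-degree of the former and the out-degree of the latter. No core TBox can forbid this pair of degrees. We must therefore use counting to leave no room for unwanted points of this kind.

### A. The TBox

Triangulate $\mathbb Z^2$ by the triangles

$$\triangle(i,j)=\{(i,j),(i+1,j),(i,j+1)\},\qquad \triangledown(i,j)=\{(i+1,j),(i,j+1),(i+1,j+1)\}.$$

Reducing coordinates modulo 3 gives a simplicial complex $\mathbb T$ with 9 vertices, 27 edges and 18 triangles. Each vertex lies in six edges and six triangles, and each edge lies in two triangles.

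Fix a tiling system $(C,H,V)$. A *sort* is one of the following:

- the symbol *cap*;
- an edge of $\mathbb T$;
- a *face sort* $(\Delta,c)$, where $\Delta$ is a triangle of $\mathbb T$ and $c\in C$.

A *hinge* is a set consisting of an edge $e$ and two face sorts, one for each triangle containing $e$. A *star at* the vertex $u=(i,j)$ is a multiset of 14 sorts: *cap* twice, the six edges containing $u$, and one face sort for each triangle containing $u$. In a star, we require the colours $c,c',c''$ of $\triangle(i,j)$, $\triangle(i-1,j)$, $\triangle(i,j-1)$ to satisfy $(c',c)\in H$ and $(c'',c)\in V$. A star determines its vertex. We may assume that stars exist, since otherwise there is no tiling.

Number the sorts $0,\dots,n$, and put

$$K=10^4\cdot100^{\,n+1},\qquad k_t=K+10^4\cdot100^{\,t}.$$

The $k_t$ are distinct multiples of $10^4$ with $K<k_t\leq1.01K$. For a multiset $M$ of sorts, write $k(M)=\sum_{t\in M}k_t$. Reading digits in base 100, we see that

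$$\text{a multiset } M \text{ of at most 14 sorts is determined by } k(M).\tag{1}$$

The construction has a parameter $Y$. We take $Y=7$ for a transitive role, and $Y=0$ for a role required to be both transitive and reflexive. Define

$$(p_t,m_t)=\begin{cases}(1,\;Y)&\text{if } t \text{ is \textit{cap}},\\ (2,\;2Y+1)&\text{if } t \text{ is an edge},\\ (3,\;3Y+3)&\text{if } t \text{ is a face sort},\end{cases}\qquad d_t=k_t+100p_t+m_t.$$

The permitted in-degrees and out-degrees are

$$\begin{aligned}I&=\{100,\;201+2Y\}\cup\{d_t: t\text{ a sort}\},\\ O&=\{k_t: t\text{ a sort}\}\cup\{k(T)+1:T\text{ a hinge}\}\cup\{k(S)+6,\;k(S)+106+Y:S\text{ a star}\}.\end{aligned}$$

Note that $\max I<2K$ and $\max O<15K$.

For a role $R$ and a set of positive integers $J=\{j_1<\dots<j_s\}$, the inclusions

$$\exists R\sqsubseteq{\geq}j_1\,R,\qquad{\geq}(j_l+1)\,R\sqsubseteq{\geq}j_{l+1}\,R\quad(l<s),\qquad{\geq}(j_s+1)\,R\sqsubseteq\neg\exists R$$

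say that the number of $R$-successors of any element is zero or lies in $J$. Let $\mathcal T_Y$ declare $r$ transitive, and contain these inclusions for $(r^-,I)$ and for $(r,O)$, together with

$$\exists r\sqsubseteq\exists r^-,\qquad\exists r^-\sqsubseteq\exists r,\qquad{\geq}k_t\,r^-\sqsubseteq{\geq}k_t\,r\quad(t\text{ a sort}).$$

This is a core TBox. Call a frame *admissible* if it is transitive, is reflexive in case $Y=0$, and every point $x$ satisfies

$$\mathrm{in}(x)\in I,\qquad\mathrm{out}(x)\in O,\qquad\mathrm{in}(x)\geq k_t\Rightarrow\mathrm{out}(x)\geq k_t\ \text{ for all } t.\tag{2}$$

Isolated points may be deleted from a model of $\mathcal T_Y$. Hence $\exists r$ is (finitely) satisfiable with respect to $\mathcal T_Y$ exactly when there is a (finite) admissible frame.

**Lemma 2.** *If there is a tiling, there is an admissible frame. If there is a periodic tiling, there is a finite admissible frame.*

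*Proof.* Let $f$ be a tiling. Use the triangulation of $\mathbb Z^2$ or, in the periodic case, of $\mathbb Z_m^2$, where $m$ is a period divisible by 3. Give $\triangle(i,j)$ and $\triangledown(i,j)$ the colour $f(i,j)$. On reducing modulo 3, every edge and triangle acquires a sort. The sorts around any vertex, together with two caps, form a star.

Create the following points, where each cluster is a set on which the relation is total:

- for each vertex, a cluster of 100 points, $Y$ irreflexive *private points*, and two clusters of sort *cap*;
- for each edge, one reflexive point, its *link*;
- for each edge and each triangle, a cluster of the corresponding sort.

A cluster of sort $t$ has $k_t$ points. Put the 100-point cluster of a vertex below its private points. Put all of these below the two caps of that vertex and below the links of its six edges. Put the link of an edge below the clusters of that edge and of its two triangles. Now close transitively. The degrees are as follows, for the appropriate star $S$ and hinge $T$.

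| point | in-degree | out-degree |
|---|---|---|
| in the cluster of a vertex | $100$ | $k(S)+106+Y$ |
| private point | $100$ | $k(S)+6$ |
| link | $201+2Y$ | $k(T)+1$ |
| in a cluster of sort $t$ | $d_t$ | $k_t$ |

Since $d_t\geq k_{t'}$ implies $k_t\geq k_{t'}$, condition (2) holds. If $Y=0$, every point is reflexive. ∎

### B. From frames to tilings

Fix an admissible frame. Every point is above an initial cluster and below a final cluster. For a point or cluster $x$, let $P(x)$ be the set of initial clusters below it, and $Q(x)$ the set of final clusters above it.

**Lemma 3.** *For every final cluster $F$ there is a sort $t$ such that $|F|=k_t$ and $F$ has exactly $100p_t+m_t$ predecessors outside $F$.*

*Proof.* Let $x\in F$. Then $|F|=\mathrm{out}(x)\leq\mathrm{in}(x)<2K$. The only members of $O$ below $2K$ are the $k_t$, so $|F|=k_t$ for some $t$. It follows that $\mathrm{in}(x)>K$, so $\mathrm{in}(x)=d_{t'}$ for some $t'$. From $k_t\leq d_{t'}<k_{t'}+10^4$ we get $k_t\leq k_{t'}$. From (2) we get $k_t\geq k_{t'}$. Hence $t=t'$. ∎

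We call $t$ the sort of $F$. Since final clusters have more than $K$ points, $|Q(x)|\leq14$ for every $x$. Since they have outside predecessors, they are disjoint from all initial clusters. A point lying in no initial or final cluster will be called *inner*.

**Lemma 4.** *Every initial cluster $A$ has 100 points and is below exactly $6+Y$ inner points. The sorts of the clusters in $Q(A)$ form a star.*

*Proof.* Let $M$ be the multiset of these sorts. The out-degree of $A$ is $k(M)+\rho$, where $\rho$ is $|A|$ plus the number of inner points above $A$. Each of these $\rho$ points is an outside predecessor of some member of $Q(A)$. By Lemma 3, therefore, $\rho\leq14\cdot324<10^4$. Also $|A|\in I$, so $\rho\geq100$.

Modulo $10^4$, the members of $O$ have residues $0$, $1$, $6$ and $106+Y$. Hence $\rho=106+Y$, and $k(M)=k(S)$ for some star $S$. By (1), $M=S$. Finally, 100 is the only member of $I$ not exceeding $106+Y$, so $|A|=100$. ∎

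For an inner point $x$, let $\alpha(x)$ and $\beta(x)$ be the numbers of its inner predecessors and inner successors.

**Lemma 5.** *A final cluster of sort $t$ is above exactly $p_t$ initial clusters and $m_t$ inner points. Moreover, for every inner point $x$:*

*(i) either $|P(x)|=1$ and $\alpha(x)=0$, or $|P(x)|=2$ and $\alpha(x)=2Y+1$;*

*(ii) either $|Q(x)|=1$ and $\beta(x)=0$, or the sorts of $Q(x)$ form a hinge and $\beta(x)=1$, or they form a star and $\beta(x)=6$.*

*Proof.* Let $F$ have sort $t$, with $m$ inner points below it. Lemmas 3 and 4 give $100|P(F)|+m=100p_t+m_t$. Thus $|P(F)|\leq3$. Each of the $m$ inner points is above a member of $P(F)$, so $m\leq3\cdot13<100$. Hence $|P(F)|=p_t$ and $m=m_t$.

An inner point $x$ is below some final cluster, so $|P(x)|\leq3$ and $\alpha(x)<100$. Now (i) follows from $100|P(x)|+\alpha(x)\in I$. Also, $x$ is above some initial cluster, so $\beta(x)\leq13$. If $M$ is the multiset of sorts of $Q(x)$, then $k(M)+\beta(x)\in O$. Taking residues modulo $10^4$ and applying (1) gives (ii). ∎

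Call an inner point *private* or *shared* according as $|P(x)|$ is 1 or 2. The next lemma deals with the obstacle described at the start of the section.

**Lemma 6.** *Let $G$ be a final cluster whose sort is an edge $e$, and let $\Delta$ be a triangle of $\mathbb T$ containing $e$. Then some final cluster with a sort $(\Delta,c)$ is above both members of $P(G)$.*

*Proof.* It suffices to find a reflexive shared point $z$ below $G$. For then $P(z)=P(G)$ and $\beta(z)\geq1$. Further, $Q(z)$ contains no cap, since a cap is above only one initial cluster. By Lemma 5(ii), the sorts of $Q(z)$ form a hinge. This hinge contains $e$, and the lemma follows.

If $Y=0$, let $z$ be the unique inner point below $G$. It is reflexive because the frame is. So $\alpha(z)\geq1$, and $z$ is shared by Lemma 5(i).

Now let $Y=7$, and consider any initial cluster $A$. There are 13 inner points above $A$. Each of the two caps in $Q(A)$ is above exactly seven of them, all private. So some private point $y$ is below both caps. By Lemma 5(ii), any such $y$ has $Q(y)=Q(A)$ and $\beta(y)=6$.

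The six inner successors of $y$ have an inner predecessor, and are therefore shared. So at most seven private points lie above $A$. Since each cap requires seven, there are exactly seven, and all are below both caps. Consequently, all are below every member of $Q(A)$.

Apply this to the two members of $P(G)$. Of the 15 inner points below $G$, exactly 14 are private. The remaining point $z$ is shared, and so has 15 inner predecessors. These all lie below $G$, so $z$ is one of them. Thus $z$ is reflexive. ∎

An initial cluster is *located at* the vertex of its star. A final cluster other than a cap is located at the edge or triangle named in its sort. If $A$ is located at $u$, and $s$ is an edge or triangle containing $u$, let $A[s]$ be the unique member of $Q(A)$ located at $s$. Lemma 6 says that

$$P(A[e])\subseteq P(A[\Delta])\quad\text{whenever } u\in e\subset\Delta.\tag{3}$$

If $u'$ is adjacent to $u$, write $A^{u'}$ for the member of $P(A[\{u,u'\}])$ other than $A$.

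**Lemma 7.** *Let $A$ be located at $u$, and let $\Delta=\{u,u',u''\}$ be a triangle of $\mathbb T$. Then $P(A[\Delta])=\{A,A^{u'},A^{u''}\}$, and these clusters are located at $u$, $u'$, $u''$ respectively.*

*Proof.* Put $F=A[\Delta]$. Each of the three members of $P(F)$ is located at some vertex of $\Delta$. Form a multigraph on $P(F)$ as follows. Its edges are the final clusters $G$ located at a side of $\Delta$ and satisfying $P(G)\subseteq P(F)$. Each such $G$ joins the two members of $P(G)$.

By (3), each $B\in P(F)$ meets exactly two edges, namely $B[e]$ and $B[e']$, where $e,e'$ are the sides of $\Delta$ through the location of $B$. A loopless 2-regular multigraph on three vertices is a 3-cycle. Any two edges of this cycle meet, and so are located at different sides. Each side therefore occurs once, and the cluster where two edges meet is located at the common vertex of their sides. This gives both assertions. ∎

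In the notation of Lemma 7, we have $A^{u'}[\{u,u'\}]=A[\{u,u'\}]$ and $A^{u'}[\Delta]=A[\Delta]$. It follows that

$$(A^{u'})^{u}=A,\qquad(A^{u'})^{u''}=A^{u''}.\tag{4}$$

For $A$ located at $(i,j)$, define $h(A)=A^{(i+1,j)}$ and $v(A)=A^{(i,j+1)}$. Let $c(A)$ be the colour in the sort of $A[\triangle(i,j)]$.

**Lemma 8.** *The maps $h$ and $v$ are commuting permutations of the initial clusters. For any initial cluster $A_0$, the map $f(a,b)=c(h^av^b(A_0))$ is a tiling. It is periodic if the frame is finite.*

*Proof.* The first equation of (4) shows that $h$ and $v$ are invertible. Let $A$ be located at $(i,j)$, and put $B=h(A)$. The second equation of (4), applied to $\triangle(i,j)$, gives $B^{(i,j+1)}=v(A)$. Applied to $\triangledown(i,j)$, it then gives

$$h(v(A))=\big(B^{(i,j+1)}\big)^{(i+1,j+1)}=B^{(i+1,j+1)}=v(h(A)).$$

By Lemma 7, $B[\triangle(i,j)]=A[\triangle(i,j)]$. The sorts above $B$ form a star at $(i+1,j)$, so $(c(A),c(h(A)))\in H$. In the same way, $(c(A),c(v(A)))\in V$. Hence $f$ is a tiling. If the frame is finite, $h$ and $v$ have finite order, and $f$ is periodic. ∎

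By Lemmas 2 and 8, a (finite) admissible frame exists if and only if a (periodic) tiling does. Theorem 3 now follows from Theorem 6(i). So does Corollary 1, since (2) defines a finite, computable set of pairs.

### C. A fixed TBox

*Proof of Theorem 4.* Take the tiling system of Theorem 6(ii). Obtain $\mathcal T$ from $\mathcal T_7$ by adding, for each face sort $t$, a concept name $B_t$ and the inclusions

$$B_t\sqsubseteq{\geq}k_t\,r^-,\qquad B_t\sqsubseteq\neg{\geq}(k_t+1)\,r.$$

In an admissible frame, only points of final clusters have in-degree above $K$. Hence every instance of $B_t$ lies in a final cluster of sort $t$.

Given a colouring $g:\{0,\dots,m\}^2\to C$, form an ABox $\mathcal A$ as follows. For each cell $(i,j)$, assert $B_t(b_{ij})$, where $t=(\triangle(i,j),g(i,j))$ and the triangle is reduced modulo 3. For each pair of horizontally or vertically adjacent cells, introduce a new individual and assert that it is an $r$-predecessor of the two corresponding individuals $b$.

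If $g$ extends to a tiling, the frame of Lemma 2 gives a model. We place $b_{ij}$ in the cluster of $\triangle(i,j)$, and each new individual in the cluster of the vertex common to its two triangles.

Conversely, take a model and delete its isolated points. Let $F_{ij}$ be the final cluster containing $b_{ij}$. Let $A_{ij}$ be the member of $P(F_{ij})$ located at $(i,j)$, so that $c(A_{ij})=g(i,j)$. For $i<m$, the clusters $F_{ij}$ and $F_{i+1,j}$ have a common predecessor, and hence a common initial cluster below them. This cluster is located at $(i+1,j)$, the only vertex of $\mathbb T$ common to the two triangles. By Lemma 7, it equals both $h(A_{ij})$ and $A_{i+1,j}$. Likewise, $v(A_{ij})=A_{i,j+1}$ for $j<m$. The tiling of Lemma 8 with $A_0=A_{00}$ therefore extends $g$. ∎

### D. Finite strict orders

It remains to prove Theorem 5(ii). Over finite models, a bijective role can be used to say that two concepts have the same cardinality. With such constraints, chains can take the place of clusters. The *degree pair* of $x$ is $(\mathrm{in}(x),\mathrm{out}(x))$.

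**Lemma 9.** *Let $E$ be a finite non-empty set of integers. Let $\ell$ be a non-decreasing map from $E$ to the positive integers, with $\max\ell\leq2\min\ell$. Suppose that, in a finite strict order:*

- *every point of in-degree less than $\max\ell$ has degree pair $(i,e-i)$ for some $e\in E$ and $i<\ell(e)$;*
- *for each $e$, these $\ell(e)$ pairs occur equally often.*

*Then those points can be partitioned into chains $x_0<\dots<x_{\ell(e)-1}$, with $e\in E$, in which $x_i$ has degree pair $(i,e-i)$.*

*Proof.* Call a chain $x_0<\dots<x_j$ an *$e$-chain* if each $x_i$ has degree pair $(i,e-i)$. Comparing degrees shows that

$$\text{no outside point is below a member of an } e\text{-chain, and an outside point above one member is above all.}\tag{5}$$

We show by induction on $i<\max\ell$ that the points of in-degree at most $i$ can be partitioned into $e$-chains having $\min(i+1,\ell(e))$ members, with $e\in E$. The case $i=0$ is trivial.

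Assume the claim for $i$, and let $x$ have degree pair $(i+1,e-i-1)$, where $i+1<\ell(e)$. Its predecessors have in-degree at most $i$. By (5), they form a union of chains of the partition. If there were two or more such chains, each would have fewer than $i+1$ members, and hence at least $\min\ell$. This is impossible, as $i+1<2\min\ell$.

So the predecessors of $x$ form a single $e'$-chain with $i+1$ members, and we say that $x$ *sits on* it. Comparing out-degrees gives $e'\geq e$. If $e'=e$, then every other point outside and above the chain is above $x$. In that case, no other point sits on the chain.

Now proceed downwards through those $e$ with $\ell(e)>i+1$. By monotonicity, these form a final segment of $E$. Suppose that, for each $e'>e$, every $e'$-chain already has a point with degree pair $(i+1,e'-i-1)$ sitting on it. Then the points with degree pair $(i+1,e-i-1)$ must sit on $e$-chains, at most one on each. There are as many such points as there are $e$-chains. So exactly one sits on each, and we extend the chains accordingly. ∎

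*Proof of Theorem 5(ii).* Take $Y=0$, and consider the following degree pairs:

- (a) $(i,\;k(S)+105-i)$, for $S$ a star and $0\leq i<100$;
- (b) $(200,\;k(T))$, for $T$ a hinge;
- (c) $(d_t-1-i,\;i)$, for $t$ a sort and $0\leq i<k_t$.

These pairs are all distinct, and each is described by a Boolean concept. Our TBox declares $r$ transitive and irreflexive, and states that every point has one of these degree pairs.

Further, let $D,D'$ describe two pairs belonging to the same star in (a), or to the same sort in (c). For each such $D,D'$, take a fresh, non-transitive role name $s$, and add

$$D\equiv\exists s,\qquad D'\equiv\exists s^-,\qquad{\geq}2\,s\sqsubseteq\neg\exists s,\qquad{\geq}2\,s^-\sqsubseteq\neg\exists s^-.$$

These axioms make $s$ a bijection between $D$ and $D'$. We claim that $\exists r$ is finitely satisfiable if and only if there is a periodic tiling.

Given a periodic tiling, take the finite frame of Lemma 2. Replace each cluster by a strict linear order, and make the links irreflexive. The resulting degree pairs are among (a)–(c), and the required bijections exist.

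Conversely, take a finite model. The points of in-degree less than 100 are exactly those of kind (a). Apply Lemma 9 with $E=\{k(S)+105:S\text{ a star}\}$ and $\ell$ constantly 100. The points of out-degree less than $\max_tk_t$ are exactly those of kind (c). Apply Lemma 9 to the converse order, with $E=\{d_t-1:t\text{ a sort}\}$ and $\ell(d_t-1)=k_t$.

Now make the relation total on each of the chains so obtained, and make every point reflexive. By (5) and its mirror image, the result is transitive. Points of kinds (a), (b) and (c) acquire the degree pairs $(100,\,k(S)+106)$, $(201,\,k(T)+1)$ and $(d_t,k_t)$ respectively. We thus have a finite admissible frame, and Lemma 8 yields a periodic tiling. The theorem follows from Theorem 6(i). ∎

## V. Conclusion

We have determined when DL-Lite with number restrictions remains decidable in the presence of transitive roles and the absence of role inclusions. For arbitrary transitive roles, and for reflexive ones, it does not: Theorem 3 gives undecidability over both finite and unrestricted models, in the core dialect with one role. By Theorem 4, fixing the TBox does not help over unrestricted models. For irreflexive transitive roles, Theorem 5 shows that the Boolean dialect is NP-complete over unrestricted models and undecidable over finite ones.

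The undecidability results do not depend on how numbers are coded. The NP upper bound assumes unary coding. Under binary coding it gives only membership in NExpTime, and we have not determined the exact complexity. We also leave open whether Theorem 5(ii) holds for the core dialect.

## References

[1] A. Artale, D. Calvanese, R. Kontchakov and M. Zakharyaschev, "The DL-Lite family and relations," *Journal of Artificial Intelligence Research*, vol. 36, 2009.

[2] B. Bednarczyk, E. Kieroński and P. Witkowski, "Completing the picture: Complexity of graded modal logics with converse," *Theory and Practice of Logic Programming*, vol. 21, 2021.

[3] R. Berger, "The undecidability of the domino problem," *Memoirs of the American Mathematical Society*, no. 66, 1966.

[4] E. Börger, E. Grädel and Y. Gurevich, *The Classical Decision Problem*. Springer, 1997.

[5] D. Calvanese, G. De Giacomo, D. Lembo, M. Lenzerini and R. Rosati, "Tractable reasoning and efficient query answering in description logics: The DL-Lite family," *Journal of Automated Reasoning*, vol. 39, 2007.

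[6] T. Gogacz, V. Gutiérrez-Basulto, Y. Ibáñez-García, J. C. Jung and F. Murlak, "On finite and unrestricted query entailment beyond SQ with number restrictions on transitive roles," in *Proc. IJCAI*, 2019.

[7] Yu. Sh. Gurevich and I. O. Koryakov, "Remarks on Berger's paper on the domino problem," *Siberian Mathematical Journal*, vol. 13, 1972.

[8] V. Gutiérrez-Basulto, Y. Ibáñez-García and J. C. Jung, "Number restrictions on transitive roles in description logics with nominals," in *Proc. AAAI*, 2017.

[9] I. Horrocks, U. Sattler and S. Tobies, "Practical reasoning for very expressive description logics," *Logic Journal of the IGPL*, vol. 8, 2000.

[10] Y. Kazakov and I. Pratt-Hartmann, "A note on the complexity of the satisfiability problem for graded modal logics," in *Proc. LICS*, 2009.

[11] Y. Kazakov, U. Sattler and E. Zolin, "How many legs do I have? Non-simple roles in number restrictions revisited," in *Proc. LPAR*, 2007.

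[12] R. M. Robinson, "Undecidability and nonperiodicity for tilings of the plane," *Inventiones Mathematicae*, vol. 12, 1971.

[13] E. Zolin, "Undecidability of the transitive graded modal logic with converse," *Journal of Logic and Computation*, vol. 27, 2017.
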